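\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{All Fisher Information and Conditional Entropy Power
Inequalities for Subset Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For any number of independent random variables and any collection of
subsets, the closure of the region of possible inverse Fisher
informations of the subset sums is determined. It is a convex cone with
an explicit semidefinite description, and it does not depend on the
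dimension. The same cone is shown to be the closure of the region of
entropy powers conditioned on additive side information, for which
Gaussian vectors suffice. Hence every inequality for inverse Fisher
informations of subset sums is also an entropy power inequality. The
fractional packing inequalities of Madiman and Barron describe the cone
for at most three summands. From four summands on there are infinitely
many further inequalities, with equality for normal variables, and they
can improve on the known constants by a factor of order $\sqrt n$. For
i.i.d.\ summands, monotonicity is shown to be the only constraint on the
Fisher informations of the normalized sums.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{C}{onsider} independent random vectors $X_1,\ldots,X_n$ in
$\R^d$ with finite second moments. For a nonempty subset $a$ of
$[n]=\{1,\ldots,n\}$, put $S_a=\sum_{i\in a}X_i$. We write $H$ for
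differential entropy, $\N=(2\pi e)^{-1}e^{2H/d}$ for entropy power (zero
when there is no density), and $I$ for Fisher information. The inequality
of Shannon \cite{Sha} and Stam \cite{Sta} says that $\N$ is
superadditive. Artstein, Ball, Barthe and Naor \cite{ABBN} found a
stronger inequality for the leave-one-out sums, and deduced that entropy
increases in the central limit theorem. Madiman and Barron \cite{MB}
passed to arbitrary collections of subsets. In its final form their
inequality reads
\begin{equation}\label{mb}
\psi(b)\ \ge\ \sum_{a\subset b}\beta_a\,\psi(a)
\quad\text{if }\ \beta\ge0,\ \ \max_i\sum_{a\ni i}\beta_a\le1 ,
\end{equation}
where $\psi(a)$ is either $d/I(S_a)$ or $\N(S_a)$. For entropy power,
the case of general weights is due to Madiman and Ghassemi \cite{MG}.

Two questions are left open by \eqref{mb}. What are \emph{all} the
inequalities between the informations of subset sums? And why do inverse
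Fisher information and entropy power obey inequalities of the same form?
We answer the first question for Fisher information and for conditional
entropy power, for every $n$. The answer also settles the second
question.

Let $\C$ be any collection of nonempty subsets of $[n]$. Call a real
symmetric matrix $(Y_{ab})_{a,b\in\C}$ \emph{admissible} if
\begin{itemize}
\item $Y_{ab}=0$ unless $a\subset b$ or $b\subset a$, and
\item for each $i\in[n]$, the principal submatrix indexed by the sets
containing $i$ is positive semidefinite.
\end{itemize}
(Throughout, $\subset$ allows equality.) Our main inequality is that, for
either choice of $\psi$ and every admissible $Y$,
\begin{equation}\label{main}
\sum_{a,b\in\C}Y_{ab}\,\psi(a\cap b)\ \ge\ 0 .
\end{equation}
It also holds for the deficit
$\delta(a)=\psi(a)-\sum_{i\in a}\psi(\{i\})$ in place of $\psi$. Here are
some instances.
\begin{enumerate}
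\item The matrix of the quadratic form
$x_b^2+\sum_a\beta_a(x_a^2-2x_ax_b)$ gives \eqref{mb}.
\item For four summands, with indices taken modulo $4$,
\begin{equation}\label{four}
\begin{split}
3\sum_{i=1}^4&\N(X_{i}+X_{i+1}+X_{i+2})\\
&\ge\ 4\sum_{i=1}^4\N(X_i+X_{i+1})+\sum_{i=1}^4\N(X_i).
\end{split}
\end{equation}
Normal variables of arbitrary variances give equality. No combination of
instances of \eqref{mb} implies \eqref{four}.
\item More generally, let $\Delta_k$ be the sum of $\delta(a)$ over all
cyclic windows $a$ of $k$ consecutive indices. For $2\le k\le n-2$,
\begin{equation}\label{window}
\Delta_k\ \le\ \cos^2\Big(\frac{\pi}{2k+2}\Big)\,\Delta_{k+1}.
\end{equation}
\item There are pairs of collections for which \eqref{mb} shows only that
the average of $\psi$ over the first is at least its average over the
second, while \eqref{main} shows that it is larger by a factor of at
least $\sqrt n/2$.
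\end{enumerate}

The other half of the paper shows that nothing is missing from
\eqref{main}. If a set function satisfies \eqref{main} for all admissible
$Y$, then it is a limit of functions $a\mapsto1/I(S_a)$ coming from
independent \emph{real} random variables. Thus \eqref{main} accounts for
every Fisher information inequality for subset sums, linear or not.

To state the corresponding result for entropy, suppose that each $X_i$
comes with a vector $U_i$ in some Euclidean space $\R^m$, the pairs
$(X_i,U_i)$ being independent. Put
\[
W_a=\sum_{i\in a}U_i,\qquad
\N(S_a|W_a)=\frac{e^{2H(S_a|W_a)/d}}{2\pi e}.
\]
This is the conditioning that arises when the chain rule is applied to a
sum of independent vectors. We prove \eqref{main} for
$\psi(a)=\N(S_a|W_a)$, and we prove that these conditional entropy powers
satisfy no other inequalities, even when the pairs are Gaussian.

\vspace{.12in}
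\noindent{\bf Plan of the argument.}
\vspace{.08in}

Let $\rho_a$ be the score of $S_a$, and normalize it as
$\Theta_a=\rho_a/I(S_a)$. The convolution identity for scores says that
$\Theta_b-\Theta_a$ is orthogonal to $\Theta_a$ whenever $a\subset b$.
Moreover, $\Theta_a$ splits into orthogonal martingale differences, one
for each $i\in a$. The proof of \eqref{mb} uses these relations for one
set $b$ at a time. Using them for all nested pairs at once gives
\eqref{main} (Sections~\ref{sec:cone} and~\ref{sec:fisher}).

The usual passage from Fisher information to entropy tunes the added
Gaussian noise to the particular inequality at hand. We work with the
whole cone $\K$ of solutions of \eqref{main}. Two properties of $\K$ make
this possible. It is closed under addition of reciprocals, and any of its
elements can serve as the list of variances of the noises added to the
subset sums. A monotone iteration inside $\K$ then produces the entropy
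powers (Section~\ref{sec:entropy}). The examples listed above are derived
in Section~\ref{sec:examples}.

For the converse, in Section~\ref{sec:complete}, we approximate a point
of $\K$ by a Gaussian location problem with one coordinate for each set
in $\C$. We wrap this problem around a torus, and bring it to the real
line along a dense geodesic. The same device treats i.i.d.\ summands in
Section~\ref{sec:iid}.

\vspace{.12in}
\noindent{\bf Relation to earlier work.}
\vspace{.08in}

The closest results are those of \cite{MB} and \cite{MG}. Other proofs of
cases of \eqref{mb} are given by Tulino and Verd\'u \cite{TV} and by Lau,
Nair and Ng \cite{LNN}. Madiman and Ghassemi \cite{MG} posed the problem
of describing the \emph{Stam region}, the set of all vectors
$(\N(S_a))_a$. They solved it for two summands and gave \eqref{mb} as an
outer bound. Our cone is a strictly smaller outer bound for every
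$n\ge4$. We do not determine the Stam region itself. Unconditional
entropies obey further constraints, such as submodularity \cite{Mad}
(sharpened by Courtade \cite{Cou} when one summand is Gaussian). What we
determine is exactly which constraints survive conditioning.

General Gaussian extremality theorems for entropies of linear images were
obtained by Anantharam, Jog and Nair \cite{AJN} and by Aras and Courtade
\cite{AC}. There the smaller side of the inequality contains only the
entropies of the independent blocks, whereas in \eqref{main} overlapping
sums appear on both sides. The appearance of new inequalities at $n=4$
recalls the discoveries of Zhang and Yeung \cite{ZY} and Mat\'u\v{s}
\cite{Mat} for joint entropies. In the present setting the full list can
be written down.

\section{A Cone of Set Functions}
\label{sec:cone}

Fix the collection $\C$. The letters $a,b$ denote its members.

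\begin{defn}
$\K=\K(\C)$ is the set of all $v\in\R^{\C}$ such that
$\sum_{a,b}Y_{ab}v(a\cap b)\ge0$ for every admissible $Y$.
\end{defn}

Only nested pairs contribute to the sum, so it is well defined. Clearly
$\K$ is a closed convex cone. Diagonal choices of $Y$ show that its
elements are nonnegative. The first tool is a geometric description.

\begin{lem}[{\sc Gram representation}]\label{lem:gram}
A function $v$ lies in $\K$ if and only if there are real Hilbert spaces
$\mathcal H_1,\ldots,\mathcal H_n$ and vectors $\xi_i^a\in\mathcal H_i$,
for $i\in a\in\C$, such that
\begin{equation}\label{gram}
\sum_{i\in a}\ip{\xi_i^a}{\xi_i^b}=v(a)\qquad\text{whenever }a\subset b .
\end{equation}
\end{lem}

\begin{IEEEproof}
If \eqref{gram} holds and $Y$ is admissible, then
\[
\sum_{a,b}Y_{ab}v(a\cap b)
=\sum_{i}\sum_{a,b\ni i}Y_{ab}\ip{\xi_i^a}{\xi_i^b}\ge0 .
\]
For the converse, let $\mathcal E$ be the space of symmetric matrices
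supported on nested pairs, with the trace inner product. Consider the
sums $M_1+\cdots+M_n$, where $M_i$ is positive semidefinite and vanishes
outside the rows and columns $a\ni i$. Let $\mathcal D$ be the set of
their orthogonal projections on $\mathcal E$. This convex cone is closed,
because the projection keeps the diagonal, and the diagonal of the sum
bounds each $M_i$. The dual cone of $\mathcal D$ in $\mathcal E$ consists
precisely of the admissible matrices. If $v\in\K$, the bipolar theorem
therefore places the element of $\mathcal E$ with entries $v(a\cap b)$ in
$\mathcal D$. Writing each $M_i$ as a Gram matrix gives \eqref{gram}.
\end{IEEEproof}

The \emph{parallel sum} of nonnegative numbers is $x:y=xy/(x+y)$, with
$0:0=0$. It is continuous, and it corresponds to addition of reciprocals.
We apply it to set functions coordinatewise.

\begin{lem}[{\sc Closure properties}]\label{lem:closure}
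\begin{enumerate}
\item[(i)] $\K$ contains every additive function
$a\mapsto\sum_{i\in a}\alpha_i$ with $\alpha_i\ge0$.
\item[(ii)] If $v,w\in\K$, then $v:w\in\K$.
\item[(iii)] If $\C$ contains the singletons and $v\in\K$, then
$a\mapsto v(a)-\sum_{i\in a}v(\{i\})$ is in $\K$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
For (i), take $\xi_i^a=\sqrt{\alpha_i}\in\R$.

For (ii), we may assume that $v,w>0$, by adding $\eps|a|$ and passing to
the limit. Let $\xi$ and $\eta$ represent $v$ and $w$, and put
\[
\zeta_i^a=\frac{w(a)\,\xi_i^a\oplus v(a)\,\eta_i^a}{v(a)+w(a)} .
\]
For $a\subset b$, the sum $\sum_{i\in a}\ip{\zeta_i^a}{\zeta_i^b}$ equals
\[
\frac{w(a)w(b)v(a)+v(a)v(b)w(a)}{(v(a)+w(a))(v(b)+w(b))}=v(a):w(a).
\]

For (iii), note that \eqref{gram} gives
$\ip{\xi_i^{\{i\}}}{\xi_i^a}=v(\{i\})$ for every $a\ni i$. Hence the
vectors $\xi_i^a-\xi_i^{\{i\}}$ represent the stated function.
\end{IEEEproof}

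Independence enters through the next lemma, which takes over the role of
the variance drop lemma in \cite{ABBN,MB}.

\begin{lem}[{\sc Nested orthogonality}]\label{lem:nested}
Let $\Omega_1,\ldots,\Omega_n$ be independent random elements. For each
$a$, let $\Theta_a$ be a square-integrable $\R^d$-valued function of
$(\Omega_i)_{i\in a}$ with mean zero. If
\begin{equation}\label{nested}
E\ip{\Theta_a}{\Theta_b}=E|\Theta_a|^2\qquad\text{whenever }a\subset b,
\end{equation}
then $a\mapsto E|\Theta_a|^2$ is in $\K$.
\end{lem}

\begin{IEEEproof}
Take the martingale differences
\[
\xi_i^a=E[\Theta_a|\Omega_1,\ldots,\Omega_i]
-E[\Theta_a|\Omega_1,\ldots,\Omega_{i-1}] .
\]
They sum over $i$ to $\Theta_a$, and by independence $\xi_i^a=0$ for
$i\notin a$. In $L^2$, $\xi_i^a$ is orthogonal to $\xi_j^b$ for $i\ne j$.
So \eqref{nested} is exactly \eqref{gram}.
\end{IEEEproof}

\section{Fisher Information Inequalities}
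\label{sec:fisher}

Let $(T,W)$ be a random element of $\R^d\times\R^m$. A \emph{score} of
$T$ given $W$ is a square-integrable $\R^d$-valued function $\rho$ of
$(T,W)$ such that
\begin{equation}\label{score}
E[\rho\,\varphi(T,W)]=-E[\nabla_x\varphi(T,W)]
\end{equation}
for all smooth compactly supported $\varphi(x,w)$. A score is unique, is
not zero, and has mean zero. We set $I(T|W)=E|\rho|^2$, and
$I(T|W)=\infty$ if there is no score. This is the usual Fisher
information of the conditional law, averaged over $W$. For constant $W$
it is $I(T)$.

We shall need slightly more general families than subset sums.

\begin{prop}\label{prop:fisher}
Let $\Omega_1,\ldots,\Omega_n$ be independent, and let $(T_a,W_a)$ be a
function of $(\Omega_i)_{i\in a}$ for each $a\in\C$. Suppose that
$(T_b-T_a,W_b-W_a)$ is independent of $(T_a,W_a)$ whenever $a\subset b$.
Then $a\mapsto d/I(T_a|W_a)$ is in $\K$.
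\end{prop}

\begin{IEEEproof}
Write $I_a=I(T_a|W_a)$. Suppose that $I_a<\infty$, with score $\rho_a$,
and let $a\subset b$. Condition on the increment and apply \eqref{score}
to a translate of $\varphi$. This gives
\[
E[\rho_a\,\varphi(T_b,W_b)]=-E[\nabla_x\varphi(T_b,W_b)] .
\]
Thus $\rho_b=E[\rho_a|T_b,W_b]$ is the score for $b$, which is the
classical convolution identity \cite{Bla,MB}. In particular,
$I_b\le I_a$ and $E\ip{\rho_a}{\rho_b}=I_b$.

Put $\Theta_a=\rho_a/I_a$ if $I_a<\infty$, and $\Theta_a=0$ otherwise. In
both cases $E\ip{\Theta_a}{\Theta_b}=1/I_a$ for all $b\supset a$. Now
apply Lemma~\ref{lem:nested}.
\end{IEEEproof}

\begin{thm}[{\sc Fisher information and estimation error}]
\label{thm:fisher}
For independent pairs $(X_i,U_i)$, inequality \eqref{main} holds with
$\psi(a)=d/I(S_a|W_a)$. If the $X_i$ have finite second moments, it also
holds with
\begin{equation}\label{mmse}
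\psi(a)=\frac1d\,E\big|S_a-E[S_a|W_a]\big|^2 .
\end{equation}
\end{thm}

\begin{IEEEproof}
The first claim is Proposition~\ref{prop:fisher} with
$\Omega_i=(X_i,U_i)$. For the second, put $\Theta_a=S_a-E[S_a|W_a]$. If
$a\subset b$, then $\Theta_b-\Theta_a$ is a function of $W_a$ and
$(\Omega_i)_{i\notin a}$. Given these variables, $\Theta_a$ has mean
zero. Hence \eqref{nested} holds.
\end{IEEEproof}

\begin{rmk}
The quantities \eqref{mmse} include the risk of the Pitman estimator of a
location parameter from several independent observations with noise
$S_a$. Indeed, take for the pair the mean of a sample from $X_i$ and the
vector of residuals. Inequalities of the type \eqref{mb} for these risks
are due to Kagan, Yu, Barron and Madiman \cite{KYBM}.
\end{rmk}

\section{Entropy Power Inequalities}
\label{sec:entropy}

In this section the pairs $(X_i,U_i)$ are independent and
$E|X_i|^2<\infty$. Let $G$ be an independent standard normal vector in
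$\R^d$. Define
\begin{align*}
N_a(t)&=\N(S_a+\sqrt t\,G\,|\,W_a),\\
J_a(t)&=d^{-1}I(S_a+\sqrt t\,G\,|\,W_a),
\end{align*}
and let $\sigma_a^2=d^{-1}\sum_{i\in a}E|X_i-EX_i|^2$.

\begin{fact}\label{fact:heat}
On $(0,\infty)$, the function $J_a$ is continuous and nonincreasing,
$N_a'=N_aJ_a$, and
\[
\frac1{t+\sigma_a^2}\le J_a(t)\le\frac1t,\qquad
t\le N_a(t)\le t+\sigma_a^2 .
\]
Moreover, $N_a(t)\to N_a(0)$ as $t\downarrow0$.
\end{fact}

Without conditioning these are standard: de Bruijn's identity, the
Cram\'er--Rao and maximum entropy bounds, data processing, and continuity
of entropy along the heat flow \cite{Sta,Bar,Rio}. The conditional
statements follow by averaging over $W_a$. One uses Jensen's inequality
for the bounds, dominated convergence for $J_a$, and monotone convergence
at $t=0$.

The next observation is that the noise variance need not be additive over
the indices. Any element of the cone will do.

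\begin{lem}[{\sc Noise from the cone}]\label{lem:noise}
If $\tau\in\K$ is strictly positive, then $a\mapsto1/J_a(\tau(a))$ is in
$\K$.
\end{lem}

\begin{IEEEproof}
Let $\xi$ represent $\tau$. For each $i$, take a centered jointly
Gaussian family $(Z_i^a)_{a\ni i}$ in $\R^d$ with
$\mathrm{Cov}(Z_i^a,Z_i^b)=\ip{\xi_i^a}{\xi_i^b}\,\mathrm{Id}$. Let these
$n$ families be independent of one another and of all the pairs
$(X_j,U_j)$. Put $Z_a=\sum_{i\in a}Z_i^a$.

By \eqref{gram}, $\mathrm{Cov}(Z_a,Z_b)=\tau(a)\,\mathrm{Id}$ for
$a\subset b$. So $Z_a$ has the law of $\sqrt{\tau(a)}\,G$, and $Z_b-Z_a$
is independent of $Z_a$. Proposition~\ref{prop:fisher} now applies with
$\Omega_i=(X_i,U_i,(Z_i^a)_{a\ni i})$ and $T_a=S_a+Z_a$.
\end{IEEEproof}

\begin{thm}[{\sc Entropy power}]\label{thm:epi}
Inequality \eqref{main} holds with $\psi(a)=\N(S_a|W_a)$, and in
particular with $\psi(a)=\N(S_a)$.
\end{thm}

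\begin{IEEEproof}
Fix $\eps,L>0$. For a bounded measurable path
$\tau:[0,L]\to[\eps,\infty)^{\C}$, define two new paths by
\begin{align*}
P[\tau]_a(u)&=\bigg(\frac1{\tau_a(L)+\sigma_a^2}
+\int_u^LJ_a(\tau_a(r))\,dr\bigg)^{-1},\\
\Phi[\tau]_a(u)&=\eps|a|+\int_0^uP[\tau]_a(r)\,dr .
\end{align*}

\emph{These maps preserve the cone.} Suppose that $\tau$ is continuous
and takes values in $\K$. Replace the integral defining $P[\tau](u)$ by a
Riemann sum. The result is a parallel sum of $\tau(L)+\sigma^2$ and of
positive multiples of the functions $a\mapsto1/J_a(\tau_a(r))$. By
Lemmas~\ref{lem:closure} and~\ref{lem:noise} it lies in $\K$. Since $\K$
is a closed convex cone, $P[\tau]$ and then $\Phi[\tau]$ take values in
$\K$. Both are continuous.

\emph{There is a fixed point in the cone.} As $J_a$ is nonincreasing,
$\Phi$ preserves the pointwise order of paths. Put
$x_a=\eps|a|+\sigma_a^2$ and $\bar\tau_a(u)=x_ae^u-\sigma_a^2$. The lower
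bound on $J_a$ gives
\[
P[\bar\tau]_a(u)\le
\bigg(\frac{e^{-L}}{x_a}+\int_u^L\frac{e^{-r}}{x_a}\,dr\bigg)^{-1}
=x_ae^u ,
\]
so that $\Phi[\bar\tau]\le\bar\tau$. Start from the constant path
$\tau^0_a=\eps|a|$ and set $\tau^{k+1}=\Phi[\tau^k]$. Since
$\tau^0\le\tau^1$ and $\tau^0\le\bar\tau$, these paths increase to a
limit $\tau\le\bar\tau$. By dominated convergence, $P[\tau^k]$ converges
pointwise to $p=P[\tau]$, and $\tau=\Phi[\tau]$. In particular,
$p(0)\in\K$.

\emph{The fixed point tracks the entropy powers.} The equation
$\tau=\Phi[\tau]$ shows that $\tau$ and $p$ are continuously
differentiable, with
\[
\tau_a'=p_a,\qquad p_a'=p_a^2\,J_a(\tau_a).
\]
By Fact~\ref{fact:heat}, both $\log p_a$ and $\log N_a(\tau_a)$ have
derivative $p_aJ_a(\tau_a)$. Hence $p_a=\kappa_aN_a(\tau_a)$ for a
constant $\kappa_a$. Evaluating at $u=L$ gives
\[
1\le\kappa_a=\frac{\tau_a(L)+\sigma_a^2}{N_a(\tau_a(L))}
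\le1+\frac{\sigma_a^2}{\tau_a(L)} .
\]
Therefore $\tau_a'\ge N_a(\tau_a)\ge\tau_a$, and $\tau_a(L)\ge\eps e^L$.
It follows that
\[
N_a(\eps|a|)\le p_a(0)\le
\Big(1+\frac{\sigma_a^2}{\eps e^{L}}\Big)N_a(\eps|a|) .
\]
Let $L\to\infty$ and then $\eps\to0$. Since $\K$ is closed,
$a\mapsto N_a(0)$ lies in $\K$.
\end{IEEEproof}

\begin{rmk}
Letting noise grow at a rate given by the entropy power is the idea of
Stam \cite{Sta} and Blachman \cite{Bla}. Madiman and Barron
\cite[Sec.~V]{MB} observed that overlapping subsets call for more
Gaussian variables than summands, and Lemma~\ref{lem:noise} extends their
construction. The equation $\tau'=p$ preserves $\K$ forward in time,
whereas the equation for $p$ preserves it backward in time. This is why
we solve a two-point boundary problem.
\end{rmk}

\section{Beyond Fractional Packings}
\label{sec:examples}

In this section $\C$ consists of all nonempty subsets, and $\psi$ is any
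element of $\K$. Thus $\psi$ may be any of the quantities in
Theorems~\ref{thm:fisher} and~\ref{thm:epi}. By
Lemma~\ref{lem:closure}(iii), it may also be the deficit $\delta$ of one
of them. The following consequence of \eqref{main} is convenient in
applications.

\begin{prop}[{\sc Spectral condition}]\label{prop:spectral}
Let $\beta_a,\gamma_b\ge0$. For each $a$ with $\beta_a>0$, let
$(\pi_{ab})_{b\supset a}$ be real numbers with sum $1$. Suppose that
\begin{equation}\label{spectral}
\sum_{a\ni i}\beta_a\Big(\sum_{b\supset a}\pi_{ab}x_b\Big)^2
\le\sum_{b\ni i}\gamma_bx_b^2
\end{equation}
for every $i$ and every real vector $x$. Then
\[
\sum_a\beta_a\psi(a)\le\sum_b\gamma_b\psi(b).
\]
\end{prop}

\begin{IEEEproof}
Let $Y$ be the matrix of the quadratic form
\[
\sum_b\gamma_bx_b^2
+\sum_a\beta_a\Big(x_a^2-2x_a\sum_{b\supset a}\pi_{ab}x_b\Big).
\]
If $x$ is supported on the sets containing $i$, the terms with
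$a\not\ni i$ vanish. The remainder is nonnegative, by \eqref{spectral}
and the inequality $x^2-2xy\ge-y^2$. So $Y$ is admissible, and
\eqref{main} is the claim.
\end{IEEEproof}

With a single set $b$, condition \eqref{spectral} says that $\beta$ is a
fractional packing, and we recover \eqref{mb}. With several sets $b$, an
index that is heavily used in one of them can be compensated by its light
use in the others.

\begin{cor}[{\sc Sliding windows}]\label{cor:window}
Inequality \eqref{window} holds, and its constant is the best possible on
$\K$.
\end{cor}

\begin{IEEEproof}
Each window of length $k$ lies in two windows of length $k+1$; give each
of them weight $\pi_{ab}=1/2$. An index lies in $k+1$ successive long
windows, and in the $k$ short windows between them. So \eqref{spectral}
becomes
\[
\sum_{j=1}^k\Big(\frac{x_{j-1}+x_j}2\Big)^2\le\gamma\sum_{j=0}^kx_j^2 .
\]
Changing alternate signs turns the left side into one quarter of the
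Laplacian form of a path with $k+1$ vertices. The best constant is
therefore
\[
\gamma=\frac14\Big(2+2\cos\frac{\pi}{k+1}\Big)=\cos^2\frac{\pi}{2k+2}.
\]

For sharpness, let $x$ be the positive extremal vector, which satisfies
$x_j=x_{k-j}$, and put $y_j=(x_{j-1}+x_j)/2$. Assign the scalars
$\xi_i^b=x_0,\ldots,x_k$ to the successive elements $i$ of each long
window $b$. Assign $y_1,\ldots,y_k$ in the same way in each short window,
and $0$ to singletons. By symmetry,
$\sum y_jx_{j-1}=\sum y_jx_j=\sum y_j^2$. Thus \eqref{gram} holds on the
collection of these windows and singletons, with equality in
\eqref{window}. By Theorem~\ref{thm:complete} below, this function is a
limit of inverse Fisher informations, which are defined on all subsets.
\end{IEEEproof}

\begin{rmk}\label{rmk:four}
The case $n=4$, $k=2$ is \eqref{four}. Here the constant $3/4$ in
\eqref{window} is sharp even for unconditional entropy powers. Take
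Gaussian vectors in $\R^2$ with covariances
$\mathrm{diag}(1+(-1)^i\eps,\,1-(-1)^i\eps)$. Then each adjacent pair has
deficit $\eps^2+O(\eps^4)$, and each triple has deficit
$\frac43\eps^2+O(\eps^4)$.

To see that \eqref{four} is not implied by \eqref{mb}, consider
\[
v(a)=|a|+\eps\min\{|a\cap\{1,3\}|,\,|a\cap\{2,4\}|\}.
\]
A minimum of nonnegative additive functions satisfies all instances of
\eqref{mb}. But $v$ has deficit $\eps$ both on adjacent pairs and on
triples, so it violates \eqref{four}. For small $\eps$ it also satisfies
$v(a)v(b)\ge v(a\cap b)v(a\cup b)$ for all intersecting $a,b$, since this
inequality is strict at $\eps=0$ unless the sets are nested. So adding
submodularity of entropy to \eqref{mb} does not yield \eqref{four}
either.
\end{rmk}

Next, split $[n]$ into $k\ge2$ classes $C_1,\ldots,C_k$ of size
$\ell\ge2$. A \emph{transversal} is a set with one element in each class.
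For $i\in C_r$, let $b_i=\{i\}\cup([n]\setminus C_r)$. Let $p$ be the
average of $\psi$ over transversals, and let $t_r$ be the average of
$\psi(b_i)$ over $i\in C_r$.

\begin{cor}[{\sc Transversals}]\label{cor:trans}
With this notation,
\begin{equation}\label{trans}
p\ \le\ \Big(1+\frac{k-1}{\ell}\Big)
\Big(\sum_{r=1}^k\frac1{t_r}\Big)^{-1}.
\end{equation}
For every positive probability vector $\theta$, equality is attained on
$\K$ by $\psi(a)=\big(\sum_r\theta_r/|a\cap C_r|\big)^{-1}$.
\end{cor}

\begin{IEEEproof}
Put $c=1+(k-1)/\ell$, and let $\pi$ be a probability vector on $[k]$. For
a transversal $a=\{i_1,\ldots,i_k\}$ with $i_r\in C_r$, take
$\beta_a=\ell^{-k}$ and give weight $\pi_r$ to the superset $b_{i_r}$.
For $j\in C_r$, take $\gamma_{b_j}=c\pi_r^2/\ell$. Write $x_j$ for
$x_{b_j}$. By the Cauchy--Schwarz inequality,
\[
\Big(\sum_r\pi_rx_{i_r}\Big)^2\le
c\Big(\pi_1^2x_{i_1}^2+\ell\sum_{r\ge2}\pi_r^2x_{i_r}^2\Big).
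\]
Multiply by $\ell^{-k}$ and sum over $i_2,\ldots,i_k$. This gives
\eqref{spectral} for the index $i_1\in C_1$, and the other classes are
symmetric. Hence $p\le c\sum_r\pi_r^2t_r$, and minimizing over $\pi$
proves \eqref{trans}.

The stated $\psi$ is a parallel sum of additive functions, so it lies in
$\K$. It has $p=1$ and $1/t_r=\theta_r+(1-\theta_r)/\ell$.
\end{IEEEproof}

When $k=\ell=\sqrt n$, inequality \eqref{trans} shows that the average of
the $t_r$ is at least $p\sqrt n/2$. On the other hand, the function
$\min_r|a\cap C_r|$ satisfies \eqref{mb} and has $p=t_1=\cdots=t_k=1$.
This is the gap announced in the Introduction.

\begin{cor}\label{cor:three}
For $n\le3$, the cone $\K$ is the set of nonnegative solutions of
\eqref{mb}. For $n\ge4$, it is not defined by any finite family of linear
inequalities.
\end{cor}

\begin{IEEEproof}
Let $n=3$, and let $v\ge0$ satisfy \eqref{mb}. It suffices to show that
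its deficit $\delta$ is in $\K$. The three values of $\delta$ on pairs
lie between $0$ and $\delta([3])$, and their sum is at most
$2\delta([3])$. The vertices of $\{z\in[0,1]^3:\sum z_j\le2\}$ are the
$0$--$1$ vectors with at most two ones. So $\delta$ is a nonnegative
combination of the indicators of the conditions
\[
a=[3];\qquad a\supset\{i,j\};\qquad i\in a\ \text{and}\ |a|\ge2 .
\]
Each indicator is the limit, as $R\to\infty$, of the parallel sum of
$|a\cap\{i\}|$ with one or two functions of the form $R|a\cap B|$. Hence
it lies in $\K$. For $n=2$ only the second indicator is needed, and $n=1$
is trivial.

For $n\ge4$, apply Corollary~\ref{cor:trans} with $k=\ell=2$ to the first
four indices. The set of pairs $(t_1,t_2)$ attained with $p=1$ lies in
the strictly convex region $1/t_1+1/t_2\le3/2$, and contains an arc of
its boundary. So this set is not polyhedral, and neither is $\K$.
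\end{IEEEproof}

\section{There Are No Other Inequalities}
\label{sec:complete}

We return to an arbitrary collection $\C$. The first step of the converse
is Gaussian.

\begin{prop}\label{prop:gauss}
Every $v\in\K$ is a limit of functions
\begin{equation}\label{schur}
a\ \mapsto\ \frac1{\one^TK_a^{-1}\one}=\min_{\one^Tg=1}g^TK_ag ,
\end{equation}
where $K_a=\sum_{i\in a}K_i$ and $K_1,\ldots,K_n$ are positive definite
matrices indexed by $\C$.
\end{prop}

\begin{IEEEproof}
Let $\xi$ represent $v$. Let $M_i$ be the Gram matrix of
$(\xi_i^b)_{b\ni i}$, extended by zeros. Let $D_i$ be diagonal, with
entry $1$ at each $b\not\ni i$ and $0$ elsewhere. For $\eps,R>0$ put
\[
K_i=M_i+\eps\,\mathrm{Id}+R\,D_i .
\]
Taking for $g$ the coordinate vector of $a$ shows that the minimum in
\eqref{schur} is at most $v(a)+n\eps$. For a minimizer $g$, this number
therefore bounds $\eps|g|^2$, and it bounds $Rg_b^2$ for each
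$b\not\supset a$. As $R\to\infty$, the minimizers stay bounded, and every
limit point $g$ is supported on the supersets of $a$. For such a $g$,
\eqref{gram} gives
\[
\sum_{i\in a}\Big\langle\xi_i^a,\sum_bg_b\xi_i^b\Big\rangle
=v(a)=\sum_{i\in a}\|\xi_i^a\|^2 .
\]
By the Cauchy--Schwarz inequality, $\sum_{i\in a}g^TM_ig\ge v(a)$. So the
limit of \eqref{schur} as $R\to\infty$ lies between $v(a)$ and
$v(a)+n\eps$. Finally let $\eps\to0$.
\end{IEEEproof}

The number $\one^TK_a^{-1}\one$ is a Fisher information in one direction
of a space of many dimensions. We want to realize it on the line. For a
smooth positive probability density $F$ with respect to normalized Haar
measure on $\T^m=(\R/2\pi\mathbb Z)^m$, and for $\omega\in\R^m$, put
\[
I_\omega(F)=\int_{\T^m}\frac{\ip{\omega}{\nabla F}^2}{F} .
\]
The next lemma is proved in the Appendix.

\begin{lem}[{\sc From the torus to the line}]\label{lem:torus}
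Let $F_1,\ldots,F_n$ be smooth positive densities on $\T^m$, and let
$F_a$ be the convolution of $(F_i)_{i\in a}$. For each $\omega\in\R^m$,
the vector $(I_\omega(F_a))_a$ is a limit of vectors $(I(S_a))_a$ coming
from independent real random variables with smooth positive densities and
all moments finite. If the $F_i$ coincide, these variables can be taken
identically distributed.
\end{lem}

We also use the following elementary remark.

\begin{fact}\label{fact:guess}
Let $G$ be a real normal variable with a fixed law. Suppose that for a
sequence of observations $V$ there are estimates $\hat G(V)$ with
$P(\hat G\ne G)\to0$. Then $E\big[E[G|V]^2\big]\to EG^2$.
\end{fact}

Indeed, after truncation at a large fixed level, $\hat G$ has
asymptotically small mean squared error.

\begin{thm}[{\sc Completeness}]\label{thm:complete}
Fix $n$, $\C$ and $d\ge1$. Let $(X_i,U_i)$ range over independent pairs,
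with $X_i$ in $\R^d$ having finite second moment. Each of the following
sets of functions on $\C$ has closure exactly $\K$:
\begin{enumerate}
\item[(i)] the functions $d/I(S_a)$;
\item[(ii)] the functions $\N(S_a|W_a)$;
\item[(iii)] the functions $d^{-1}E|S_a-E[S_a|W_a]|^2$.
\end{enumerate}
In (ii) and (iii), Gaussian pairs already give the whole closure.
\end{thm}

\begin{IEEEproof}
By Theorems~\ref{thm:fisher} and~\ref{thm:epi}, all three sets lie in
$\K$. For the converse we may take $d=1$, since stacking $d$ independent
copies leaves the three functions unchanged. By
Proposition~\ref{prop:gauss}, it is enough to approximate \eqref{schur}.
Let $Z_i=(Z_i^b)_{b\in\C}$ be independent centered Gaussian vectors with
covariances $K_i$, and put $Z_a=\sum_{i\in a}Z_i$.

Fix $b_0\in\C$, and set $X_i=Z_i^{b_0}$ and
$U_i=(Z_i^b-Z_i^{b_0})_{b\in\C}$. The conditional variance of $S_a$
given $W_a$ is the least variance of $g^TZ_a$ subject to $\one^Tg=1$,
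which is \eqref{schur}. For Gaussian pairs this variance equals both (ii)
and (iii).

For (i), let $F_i$ be the density of $\eta Z_i$ modulo $2\pi$ on
$\T^{|\C|}$, where $\eta>0$, and take $\omega=\eta\one$. Differentiating
the periodized Gaussian density shows that the score of $F_a$ in the
direction $\omega$ is
\[
-E\big[\one^TK_a^{-1}Z_a\,\big|\,\eta Z_a\bmod2\pi\big].
\]
As $\eta\to0$, the vector $\eta Z_a$ lies in $(-\pi,\pi)^{|\C|}$ with
probability tending to one, and can then be read off from its residue. By
Fact~\ref{fact:guess}, $I_\omega(F_a)\to\one^TK_a^{-1}\one$.
Lemma~\ref{lem:torus} completes the proof.
\end{IEEEproof}

\begin{cor}[{\sc Transfer principle}]\label{cor:transfer}
For a continuous function $f$ on $[0,\infty)^{\C}$, the following are
equivalent:
\begin{enumerate}
\item[(i)] $f\big((1/I(S_a))_a\big)\ge0$ for all independent real random
variables;
\item[(ii)] $f\big((\N(S_a|W_a))_a\big)\ge0$ in all dimensions, for all
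independent pairs with $E|X_i|^2<\infty$;
\item[(iii)] the inequality in (ii) holds for Gaussian pairs with $d=1$;
\item[(iv)] $f\ge0$ on $\K$.
\end{enumerate}
\end{cor}

\begin{rmk}
By Lemma~\ref{lem:gram}, membership in $\K$ is a semidefinite feasibility
problem in $n$ matrices of size at most $|\C|$. In particular, $\K$ is
semialgebraic. By Tarski's theorem, the validity of any polynomial
inequality with rational coefficients among these quantities can
therefore be decided by an algorithm.
\end{rmk}

\section{Monotonicity Is the Only Law in the IID Case}
\label{sec:iid}

For i.i.d.\ real summands, put $Y_k=(X_1+\cdots+X_k)/\sqrt k$. The
sequence $I(Y_k)$ is nonincreasing \cite{ABBN}. One might hope for
convexity or for higher forms of monotonicity, as Yu \cite{Yu} found for
the relative entropy in the gamma family. For Fisher information there
are none.

\begin{thm}\label{thm:iid}
The closure of the set of vectors $(I(Y_1),\ldots,I(Y_n))$, over all laws
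on $\R$ with finite variance and finite Fisher information, is
$\{j\in\R^n:j_1\ge\cdots\ge j_n\ge0\}$.
\end{thm}

\begin{IEEEproof}
One inclusion is the leave-one-out case of \eqref{mb}. For the other, we
first construct step sequences on the circle $\T$.

Fix $l\in[n]$ and a large integer $M$, and put $\sigma=M^{-l-1/2}$. Let
$A=(A_1,\ldots,A_M)$ consist of independent uniform points of $\T$. Let
$F$ be the equal mixture of the wrapped normal densities of variance
$\sigma^2$ centered at these points. Given $A$, the convolution power
$F^{*k}$ is the density of
\[
V=A_{\nu_1}+\cdots+A_{\nu_k}+\sigma\sqrt k\,G \bmod 2\pi,
\]
where the $\nu_r$ are uniform on $[M]$, $G$ is standard normal, and all
are independent. The score of $V$ given $A$ is
$-E[G|V,A]/(\sigma\sqrt k)$. Therefore
\[
R_k:=k\sigma^2I_1(F^{*k})=E\big[E[G|V,A]^2\,\big|\,A\big]\in[0,1].
\]
We claim that, as $M\to\infty$, $ER_k\to1$ for $k\le l$ and $ER_k\to0$
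for $k>l$.

Let $k\le l$. The sums corresponding to two distinct multisets of indices
differ by a uniform point of $\T$. So the probability that the sum for
some other multiset lies within $\sigma M^{1/4}$ of the true sum is
$O(M^k\sigma M^{1/4})=O(M^{-1/4})$. Choosing the sum nearest to $V$
therefore recovers $G$ with probability tending to one, and
Fact~\ref{fact:guess} applies.

Let $k>l$. Let $w$ be the density on $\T$ of the signed measure
$B\mapsto E[G;\,\sigma\sqrt k\,G\bmod2\pi\in B]$. Then $\int w=0$,
$\int|w|\le1$ and $\int w^2=O(1/\sigma)$. We have
$E\big|E[G|V,A]\big|=E\int|q|$, where
\[
q(\theta)=M^{-k}\sum_{\nu\in[M]^k}w(\theta-A_{\nu_1}-\cdots-A_{\nu_k}).
\]
Tuples with a repeated index contribute $O(1/M)$ to $\int|q|$. The other
terms have mean zero, and two of them are independent unless their tuples
are permutations of each other. Their total has second moment at most
$k!\,M^{-k}\int w^2=O(M^{-1/2})$. Thus $E[G|V,A]\to0$ in $L^1$. It is
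bounded in $L^4$, so it tends to zero in $L^2$ as well. This proves the
claim.

For each $l$ we can now fix a realization $F^{(l)}$, with its value
$\sigma_l$, for which $R_1,\ldots,R_n$ are as close as we like to the
indicators of $k\le l$. Given $j_1\ge\cdots\ge j_n\ge j_{n+1}=0$, let $F$
be the product of the $F^{(l)}$ on $\T^n$, and put
$\omega_l=\sigma_l\sqrt{j_l-j_{l+1}}$. Fisher information adds over
independent coordinates. Hence $kI_\omega(F^{*k})$ is as close as we like
to $\sum_{l\ge k}(j_l-j_{l+1})=j_k$. Since
$I(Y_k)=kI(X_1+\cdots+X_k)$, the theorem follows from
Lemma~\ref{lem:torus}.
\end{IEEEproof}

\begin{rmk}
The two halves of the claim are simple instances of random coding
\cite{Sha} and of Wyner's soft covering \cite{Wyn}. The theorem does not
prescribe the variance, which is large in our examples.
\end{rmk}

\section{Concluding Remarks}

The inequalities of Stam, of Artstein, Ball, Barthe and Naor, and of
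Madiman and Barron each compare one sum with its subsums. Comparisons
between two families of overlapping sums contain more, and \eqref{main}
is the complete list for Fisher information. The resemblance between
inverse Fisher information and entropy power also has an exact form: once
additive side information is allowed, the two quantities fill out the
same closed cone. For converse proofs in multi-user information theory,
this means that any proposed inequality between the entropies
$H(S_a|W_a)$ need only be checked on Gaussian pairs, whatever the signs
of its coefficients.

The unconditional problem of \cite{MG} is not solved here. Already for
$n=3$, the closure of the Stam region is a proper subset of $\K$. Indeed,
adding to $|a|$ a large multiple of the indicator of $a=[3]$ gives a
point of $\K$ that violates submodularity of entropy. We have also not
classified the cases of equality in \eqref{main}.

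\appendices
\section{From the Torus to the Line}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:torus}]
Since $I_\omega$ is continuous in $\omega$, we may assume that the
coordinates of $\omega$ are linearly independent over the rationals. Let
$\phi_L$ be the centered normal density of variance $L$ on $\R$. For
every continuous $h$ on $\T^m$,
\begin{equation}\label{weyl}
\int_\R h(x\omega)\phi_L(x)\,dx\ \longrightarrow\ \int_{\T^m}h
\qquad(L\to\infty).
\end{equation}
This is clear for characters, and follows in general by uniform
approximation.

Let $X_i$ have density proportional to $F_i(x\omega)\phi_L(x)$. By
\eqref{weyl}, the normalizing constants tend to $1$. Fix a set $a$ of
size $p$. For real numbers $(\alpha_j)_{j\in a}$ with mean $\bar\alpha$,
taking Fourier transforms shows that the convolution of the functions
$e^{\mathrm i\alpha_jx}\phi_L(x)$ is
\[
e^{\mathrm i\bar\alpha x}\,\phi_{pL}(x)\,
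\exp\Big(-\frac L2\sum_{j\in a}(\alpha_j-\bar\alpha)^2\Big).
\]
Expand each $F_j$ in its Fourier series, and use this formula with
$\alpha_j=\ip{k_j}{\omega}$, $k_j\in\mathbb Z^m$. The terms in which all
$k_j$ agree add up to $F_a(x\omega)\phi_{pL}(x)$. In every other term the
$\alpha_j$ are not all equal, so the last factor tends to zero. The
Fourier coefficients decay faster than any power. By dominated
convergence, $S_a$ therefore has density $g_L\phi_{pL}$, where
$g_L(x)-F_a(x\omega)$ and its derivative tend to zero uniformly on $\R$.

For large $L$, the function $g_L$ is bounded above and below by positive
constants, and
\[
I(S_a)=\int_\R\Big(\frac{g_L'(x)}{g_L(x)}-\frac{x}{pL}\Big)^2
g_L(x)\,\phi_{pL}(x)\,dx .
\]
The term $x/(pL)$ has mean square $O(1/L)$. Applying \eqref{weyl} to
$h=\ip{\omega}{\nabla F_a}^2/F_a$, we conclude that
$I(S_a)\to I_\omega(F_a)$.
\end{IEEEproof}

\end{document}
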